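\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary proof of injectivity]{An elementary proof of the injectivity of spherical means on $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $H$-type group with center of dimension $m$. Narayanan, Sanjay and Yasser proved that three kinds of spherical means are injective on $L^p(G)$ for $1\leq p\leq \frac{2m}{m-1}$, $p<\infty$. We give a short proof, including the endpoint, which needs no singular integrals, spectral expansions or special functions. It applies to every compactly supported probability measure that is invariant under the rotations of the complement of the center. We also show that the range of $p$ is sharp for all three means.
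\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a function has average zero over every sphere of one given radius. Must the function be zero? On $\R^m$, $m\geq 2$, this depends on its decay. A suitable Bessel function is a counterexample, and it belongs to $L^p(\R^m)$ exactly when $p>\frac{2m}{m-1}$. Thangavelu \cite{T} showed that there is no counterexample for $1\leq p\leq\frac{2m}{m-1}$. For the background of such problems, see \cite{Z}.

On the Heisenberg group $\mathbb{H}^n=\mathbb{C}^n\times\R$, one averages over the translates of a sphere in $\mathbb{C}^n\times\{0\}$. This operator is injective on $L^p(\mathbb{H}^n)$ for all $1\leq p<\infty$. The proof, also in \cite{T}, depends on a summability theorem of Strichartz \cite{S} for the eigenfunction expansion of the sublaplacian, and it covers other rotation invariant measures as well. Bounded functions are treated in \cite{ABCP}, and orbits of other compact groups in \cite{SR}.

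Narayanan, Sanjay and Yasser \cite{NSY} carried this theory over to an $H$-type group $G=\R^{2n}\times\R^m$, where the second factor is the center (the definition is recalled in the next section). Let $\mu_r$ and $\nu_s$ be the uniform probability measures on $\{z\in\R^{2n}:|z|=r\}$ and $\{t\in\R^m:|t|=s\}$, where $r,s>0$. They studied the following means.
\begin{enumerate}
\item The \emph{spherical means} $f*\mu_r$, with $\mu_r$ placed on $\R^{2n}\times\{0\}$.
\item The \emph{bi-spherical means} $f*\mu_{r,s}$, where $\mu_{r,s}=\mu_r\times\nu_s$.
\item The \emph{homogeneous spherical means} $f*\sigma_r$. Here $\sigma_r$ is the image under $(z,t)\mapsto(rz,r^2t)$ of the unique Radon measure $\sigma$ on the Kor\'anyi sphere $\{|z|^4+|t|^2=1\}$ such that
\[
\int_G h=\int_0^\infty\!\!\int h(\tau z,\tau^2t)\,d\sigma(z,t)\,\tau^{2n+2m-1}\,d\tau,\qquad h\in L^1(G).
\]
\end{enumerate}
Their main results \cite[Theorems 1.1--1.3]{NSY} can be stated together.

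\begin{thm}[Narayanan, Sanjay and Yasser]\label{nsy}
Let $f\in L^p(G)$.
\begin{enumerate}
\item Suppose $m\geq2$ and $1\leq p\leq\frac{2m}{m-1}$. If any one of $f*\mu_r$, $f*\mu_{r,s}$, $f*\sigma_r$ is zero, then $f=0$.
\item Suppose $m=1$ and $1\leq p<\infty$. If $f*\sigma_r=0$, then $f=0$.
\end{enumerate}
\end{thm}

Our purpose is to give a short proof of this theorem. Call a measure on $G$ \emph{radial} if it is invariant under $(z,t)\mapsto(Uz,t)$ for all $U\in O(2n)$, and \emph{bi-radial} if it is also invariant under $(z,t)\mapsto(z,Vt)$ for all $V\in O(m)$. The three measures above are bi-radial; for $\sigma_r$ this follows from the uniqueness of $\sigma$. Hence, once $\sigma_r$ is divided by its total mass, Theorem \ref{nsy} is a special case of the following.

\begin{thm}\label{main}
Let $\mu$ be a compactly supported radial probability measure on $G$, and assume that
\begin{equation}\label{range}
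1\leq p\leq\tfrac{2m}{m-1}\ \text{ if } m\geq2,\qquad 1\leq p<\infty\ \text{ if } m=1.
\end{equation}
If $f\in L^p(G)$ and $f*\mu=0$ almost everywhere, then $f=0$ almost everywhere.
\end{thm}

The proof in \cite{NSY} expands $f$ in eigenfunctions of the sublaplacian, and most of the work goes into justifying this in $L^p$. The spectral projections are bounded by Calder\'on--Zygmund theory on $G$, and the Abel summability of the expansion is obtained from Riesz transforms and Christ's theorem \cite{C} on Hilbert transforms along curves. The Fourier transform of each projection in the central variable is then supported on spheres, and so vanishes by a Euclidean uniqueness theorem \cite{T,AN}.

We keep from \cite{T,NSY} the idea of confining the central frequencies to the zeros of an analytic function. However, we do not expand $f$. We only integrate it against polynomials times Gaussians. At a central frequency $a\neq0$, averaging acts on these test functions through a finite matrix $M_a$ (Lemma \ref{matrix}). Where $\det M_a\neq0$ we invert the matrix, and the remaining frequencies are removed by a cutoff (Lemma \ref{support}). What is left is a function all of whose moments vanish. The tools are the Plancherel theorem, H\"older's inequality and basic facts about distributions and analytic functions. None of the theorems quoted above is used, not even the Euclidean one.

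The range of $p$ is shown in \cite{NSY} to be optimal for $\mu_r$ and $\mu_{r,s}$, and the same is conjectured there for $\sigma_r$. The next result, which is not needed for Theorem \ref{main}, settles all three cases.

\begin{thm}\label{sharp}
Let $m\geq2$, and let $\mu$ be a compactly supported bi-radial probability measure whose support does not contain the identity. Then there is a function $F\neq0$ such that $F*\mu=0$ and $F\in L^p(G)$ for every $p>\frac{2m}{m-1}$.
\end{thm}

Section 2 fixes the notation and introduces the test functions. The two lemmas are proved in Section 3, and the theorems are deduced from them in Section 4.

\section{Preliminaries}

In exponential coordinates, an $H$-type group \cite{K} is $G=\R^{2n}\times\R^m$ with the product
\[
(z,t)(w,s)=\bigl(z+w,\;t+s+\tfrac12[z,w]\bigr).
\]
The bracket is a skew-symmetric bilinear map into $\R^m$, and the skew-symmetric matrices $J_a$ defined by $\langle J_az,w\rangle=\langle a,[z,w]\rangle$ are required to satisfy
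\[
J_a^2=-|a|^2I,\qquad a\in\R^m.
\]
Lebesgue measure is invariant under left and right translations.

From now on $\mu$ is a compactly supported radial probability measure, $p$ satisfies \eqref{range}, $p'$ is the conjugate exponent and $f\in L^p(G)$. We write
\[
f*\mu(x)=\int_G f(xy^{-1})\,d\mu(y),\qquad \A h(x)=\int_G h(xy)\,d\mu(y).
\]
By Fubini's theorem,
\begin{equation}\label{dual}
\int_G (f*\mu)\,h=\int_G f\,\A h,\qquad h\in L^{p'}(G).
\end{equation}

Let $\Omega=\R^m\setminus\{0\}$. For $a\in\Omega$ and $\psi\in C_c^\infty(\Omega)$, put
\[
e_a(z,t)=e^{i\langle a,t\rangle-\frac14|a||z|^2},\qquad g_\psi(z,t)=\int_\Omega\psi(a)\,e_a(z,t)\,da.
\]
Thus $g_\psi(z,\cdot)$ is the Fourier transform of $a\mapsto\psi(a)e^{-|a||z|^2/4}$, taken with the kernel $e^{i\langle a,t\rangle}$. If $\psi$ is supported in a compact set $K\subset\Omega$, integration by parts gives
\begin{equation}\label{decay}
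|g_\psi(z,t)|\leq C\|\psi\|_{C^{m+1}}\,e^{-c|z|^2}(1+|t|)^{-m-1},
\end{equation}
where $C,c>0$ depend only on $K$. So for every polynomial $P(z)$ we have $Pg_\psi\in L^{p'}(G)$, and
\begin{equation}\label{T}
T_P(\psi)=\int_G f(z,t)\,P(z)\,g_\psi(z,t)\,dz\,dt
\end{equation}
defines a distribution on $\Omega$. Finally, $\Pd$ denotes the space of complex polynomials on $\R^{2n}$ of degree at most $d$.

\section{Gaussian test functions and a support lemma}

We first show that $\A$ preserves the finite dimensional space $\Pd\,e_a$. This reflects the familiar Fock space structure of twisted convolution (see \cite[Chapter 1]{F}), and it can be checked directly.

\begin{lemma}\label{matrix}
For each $d\geq0$ there are linear maps $M_a:\Pd\to\Pd$, depending real analytically on $a\in\Omega$, such that
\[
\A(Pe_a)=(M_aP)\,e_a\quad\text{for all } P\in\Pd,\qquad\text{and}\qquad\lim_{a\to0}\det M_a=1.
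\]
\end{lemma}

\begin{proof}
The group law gives
\[
e_a\bigl((z,t)(w,s)\bigr)=e_a(z,t)\,e_a(w,s)\,e^{B_a(z,w)},\qquad
B_a(z,w)=\tfrac i2\langle J_az,w\rangle-\tfrac12|a|\langle z,w\rangle.
\]
Hence $\A(Pe_a)=(M_aP)e_a$, where
\[
M_aP(z)=\int_G P(z+w)\,e^{B_a(z,w)}\,e_a(w,s)\,d\mu(w,s).
\]
Expand $e^{B_a}=\sum_l B_a^l/l!$ and write $P(z+w)=\sum_{j=0}^dP_j(z,w)$, where $P_j$ is homogeneous of degree $j$ in $w$ and has degree at most $d-j$ in $z$.

Let $J=J_a/|a|$. Since $J$ is skew-symmetric and $J^2=-I$, the matrices $R_\theta=(\cos\theta)I+(\sin\theta)J$ are orthogonal, and $B_a(z,Jw)=-iB_a(z,w)$. It follows that
\[
B_a(z,R_\theta w)^l=e^{-il\theta}B_a(z,w)^l,
\]
whereas $P_j(z,R_\theta w)$ is a trigonometric polynomial of degree at most $j$ in $\theta$. The measure $e_a\,d\mu$ is invariant under $w\mapsto R_\theta w$. Averaging over $\theta$ therefore removes the terms with $l>j$, and
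\begin{equation}\label{Ma}
M_aP(z)=\sum_{0\leq l\leq j\leq d}\frac1{l!}\int_G P_j(z,w)\,B_a(z,w)^l\,e_a(w,s)\,d\mu(w,s).
\end{equation}
Each term is a polynomial in $z$ of degree at most $d-j+l\leq d$. As $\mu$ has compact support, its coefficients are entire functions of the $m+1$ quantities $a_1,\dots,a_m,|a|$. So they are real analytic on $\Omega$, and
\begin{equation}\label{M0}
\lim_{a\to0}M_aP(z)=\int_G P(z+w)\,d\mu(w,s)=P(z)+\text{terms of lower degree}.
\end{equation}
The limiting map is triangular with ones on the diagonal, so its determinant is $1$.
\end{proof}

The next lemma is where the exponent $\frac{2m}{m-1}$ appears. Its proof is a simple case of the arguments of Agmon and H\"ormander \cite{AH} and of Agranovsky and Narayanan \cite{AN} on Fourier transforms with thin support. The way the Plancherel theorem is combined with H\"older's inequality is the one known from Carlson's inequality.

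\begin{lemma}\label{support}
Let $P$ be a polynomial and let $S\subset\Omega$ be the support of $T_P$. If $\rho\in C^\infty(\Omega)$ vanishes on $S$, then so do its partial derivatives of all orders.
\end{lemma}

\begin{proof}
By induction it suffices to treat first derivatives, and we may take $\rho$ real. Suppose that $\partial_j\rho(a_0)\neq0$ at a point $a_0\in S$. Choose a closed ball $K\subset\Omega$, centered at $a_0$, on which $\partial_j\rho$ does not vanish. Integrating first in the variable $a_j$, we see that
\[
K_\eps=\{a\in K:|\rho(a)|\leq\eps\}
\]
has measure at most $C\eps$. Here and below the constants are independent of $\eps\in(0,1)$.

Let $\psi\in C_c^\infty(\Omega)$ be supported in $K$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $\psi_\eps=\chi(\rho/\eps)\psi$ and $h_\eps=Pg_{\psi_\eps}$. Since $\psi_\eps=\psi$ in a neighborhood of $S$,
\begin{equation}\label{cut}
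T_P(\psi)=T_P(\psi_\eps)=\int_G f\,h_\eps.
\end{equation}
Now $h_\eps(z,\cdot)$ is the Fourier transform of $u_\eps(z,a)=P(z)\psi_\eps(a)e^{-|a||z|^2/4}$. As a function of $a$, this is supported in $K_\eps$, and
\[
|u_\eps|+\eps|\nabla_au_\eps|\leq Ce^{-c|z|^2}.
\]
Therefore $\|h_\eps\|_\infty\leq C\eps$ and, by the Plancherel theorem,
\[
\bigl\|(1+\eps|t|)\,h_\eps(z,t)\bigr\|_{L^2(dt)}\leq C\eps^{1/2}e^{-c|z|^2}.
\]
On the other hand, $\|(1+\eps|t|)^{-1}\|_{L^{2m}(\R^m)}=C\eps^{-1/2}$. With $\frac1q=\frac12+\frac1{2m}$, H\"older's inequality yields
\[
\|h_\eps(z,\cdot)\|_{L^q(\R^m)}\leq Ce^{-c|z|^2},\qquad\text{and so}\qquad\|h_\eps\|_{L^q(G)}\leq C.
\]
By \eqref{range} we have $q\leq p'\leq\infty$, so the family $h_\eps$ is bounded in $L^{p'}(G)$. It tends to zero uniformly as $\eps\to0$, and $L^1\cap L^p$ is dense in $L^p$. Hence $\int_G fh_\eps\to0$, and \eqref{cut} gives $T_P(\psi)=0$. Thus $T_P$ vanishes near $a_0$, which contradicts $a_0\in S$.
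\end{proof}

\section{Injectivity of spherical means}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $f*\mu=0$. We first show that $T_P=0$ for every polynomial $P$. Choose $d$ with $P\in\Pd$, and let $D(a)=\det M_a$. If $\psi\in C_c^\infty(\Omega)$ is supported in $\{D\neq0\}$, put
\[
h=\int\psi(a)\,(M_a^{-1}P)\,e_a\,da.
\]
This is a finite sum of functions $z^\alpha g_{\psi_\alpha}$ with $\psi_\alpha\in C_c^\infty(\Omega)$, so $h\in L^{p'}(G)$. Lemma \ref{matrix} gives $\A h=Pg_\psi$, and by \eqref{dual},
\[
T_P(\psi)=\int_G f\,\A h=\int_G(f*\mu)\,h=0.
\]
In other words, $D$ vanishes on $\supp T_P$. By Lemma \ref{support}, so do all its derivatives. If $\supp T_P$ were not empty, the real analytic function $D$ would then vanish on a whole component of $\Omega$. This is impossible, because every component has $0$ in its closure and $D(a)\to1$ as $a\to0$. Hence $T_P=0$.

Now let $\psi\in C_c^\infty(\Omega)$ be arbitrary, and consider
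\[
H_\psi(z)=\int_{\R^m}f(z,t)\,g_\psi(z,t)\,dt.
\]
By \eqref{decay}, $|H_\psi(z)|\leq Ce^{-c|z|^2}\|f(z,\cdot)\|_p$, so the Fourier transform of $H_\psi$ extends to an entire function. Its Taylor coefficients at the origin are multiples of the moments $\int z^\alpha H_\psi(z)\,dz=T_{z^\alpha}(\psi)=0$. Thus $H_\psi=0$ almost everywhere, just as in the classical proof that the Hermite functions are complete.

Let $\psi$ run through a countable dense subset of $C_c^\infty(\Omega)$. For almost every $z$, the function $f(z,\cdot)$ lies in $L^p(\R^m)$ and $H_\psi(z)=0$ for all these $\psi$. This says that the distributional Fourier transform of $f(z,\cdot)$, multiplied by the smooth positive function $e^{-|a||z|^2/4}$, is zero on $\Omega$. The Fourier transform is therefore supported at the origin, and $f(z,\cdot)$ is a polynomial. Since $p<\infty$, it is zero.
\end{proof}

With this, Theorem \ref{nsy} is proved as well. We turn to the optimality of the range. The function $F$ below has the same form as the examples in \cite{NSY}. The new point is a positivity argument which shows that some eigenvalue must vanish.

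\begin{proof}[Proof of Theorem \ref{sharp}]
A bi-radial measure is invariant under the inversion $(w,s)\mapsto(-w,-s)$. Hence $\A h=h*\mu$, and the bounded operator
\[
A_au(z)=\int_G u(z+w)\,e^{i\langle a,s\rangle+\frac i2\langle J_az,w\rangle}\,d\mu(w,s)
\]
on $L^2(\R^{2n})$ is self-adjoint. It satisfies $\A\bigl(u\,e^{i\langle a,t\rangle}\bigr)=(A_au)\,e^{i\langle a,t\rangle}$. The vectors $z$ and $J_az$ are orthogonal, with lengths $|z|$ and $|a||z|$. So for radial $u$, orthogonal changes of the variables $w$ and $s$ show that $A_au(z)$ depends only on $|z|$ and $\lambda=|a|$.

By this and Lemma \ref{matrix}, $A_a$ preserves the span of the functions $|z|^{2j}e^{-\lambda|z|^2/4}$, $0\leq j\leq k$, for each $k$. Orthonormalize these functions in order, obtaining $\varphi_0^\lambda,\varphi_1^\lambda,\dots$ (the Laguerre functions). By the moment argument used above, they form an orthonormal basis of the radial functions in $L^2(\R^{2n})$. Self-adjointness gives $A_a\varphi_k^\lambda=\beta_k(\lambda)\varphi_k^\lambda$ with $\beta_k(\lambda)$ real. This eigenvalue is the coefficient of $|z|^{2k}$ in $M_a(|z|^{2k})$. Hence $\beta_k$ is continuous, and $\beta_k(\lambda)\to1$ as $\lambda\to0$ by \eqref{M0}.

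Suppose that no $\beta_k$ has a zero in $(0,\infty)$. Then all of them are positive, so $\langle A_au,u\rangle>0$ for all $a\in\Omega$ and all radial $u\neq0$. Take a nonzero $\phi\in C_c^\infty(G)$, radial in $z$, whose support $W$ is so close to the identity that $W^{-1}W$ does not meet $\supp\mu$. Then $\A\phi=0$ on $W$. Writing $\phi(z,t)=\int\phi_a(z)e^{i\langle a,t\rangle}\,da$, we get from the Plancherel theorem
\[
0=\int_G(\A\phi)\,\overline\phi=(2\pi)^m\int_{\R^m}\langle A_a\phi_a,\phi_a\rangle\,da>0,
\]
which is absurd.

So $\beta_k(\lambda)=0$ for some $k\geq0$ and $\lambda>0$, and the nonzero function
\[
F(z,t)=\varphi_k^\lambda(z)\int_{|a|=\lambda}e^{i\langle a,t\rangle}\,d\nu_\lambda(a)
\]
satisfies $F*\mu=0$. The last integral is $O\bigl((1+|t|)^{-(m-1)/2}\bigr)$ (see \cite[Chapter IV, \S3]{SW}). Hence $F\in L^p(G)$ for all $p>\frac{2m}{m-1}$.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds on M\'etivier groups, where one assumes only that $J_a$ is invertible for $a\neq0$. The positive definite matrix $L_a=(-J_a^2)^{1/2}$ is real analytic on $\Omega$, commutes with $J_a$, and tends to $0$ with $a$. Replace $|a||z|^2$ by $\langle L_az,z\rangle$ and $|a|\langle z,w\rangle$ by $\langle L_az,w\rangle$, and take $J=J_aL_a^{-1}$ in Lemma \ref{matrix}. Again $J$ is skew-symmetric, $J^2=-I$ and $B_a(z,Jw)=-iB_a(z,w)$. The rotations $R_\theta$ commute with $L_a$, so they preserve $e_a\,d\mu$. The coefficients in \eqref{Ma} are now entire functions of $a$ and of the entries of $L_a$, and the rest of the proof is unchanged. Dalai and Srivastava \cite{DS} studied these groups for $1\leq p\leq2$, and noted that the lack of a summability theorem blocks the spectral method when $p>2$.
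\end{remark}

\end{document}
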